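\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\meas}{\operatorname{meas}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\e}{\varepsilon}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}
\newcommand{\step}[1]{\smallskip\noindent{\sc Step #1.}}

\title{A Weyl Law for the Non-Real Eigenvalues of\\
PT-Symmetric Perturbations of the Harmonic Oscillator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the size of the number $N(w)$ of non-real eigenvalues of
$-d^2/dx^2+x^2+w$ for large PT-symmetric $w$. If $w$ is a measure
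supported in a fixed interval, then $N(w)$ equals half the length of an
explicit set of energies, up to an error $O(1+\|w\|)$. For
$w=i\gamma(\delta_R-\delta_{-R})$ this gives $N=\gamma^2/4+O(\gamma)$,
where the earlier results were $N\to\infty$ and
$N=O(\gamma^2\log^2\gamma)$. With no condition on the support we prove
$N\le C\|w\|^2$ for measures and $N\le C_p\|w\|_p^{2p}$ for $w\in L^p$.
The exponent $2p$ is optimal for every $1\le p<\infty$.
\end{abstract}

{\small\noindent{\bf AMS subject classifications:} 34L15, 34L20, 34E20, 81Q12}

\section{Introduction}
This paper concerns the number $N(w)$ of non-real eigenvalues of
\begin{equation}\label{main}
H_wy:=-y''+x^2y+wy=\lambda y,\qquad y\in L^2(\R),
\end{equation}
when the perturbation $w$ is large and PT-symmetric, that is,
$w(-x)=\overline{w(x)}$. The unperturbed eigenvalues are $1,3,5,\dots$.
As $w$ grows, eigenvalues collide and leave the real axis in conjugate
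pairs. We ask how many of them are non-real at a given strength of $w$.

Let $w$ be a measure supported in $[-R,R]$, of total variation $\|w\|$.
For real $\lambda$ solve the differential equation in \eqref{main} with
$y(-R)=1$, $y'(-R-0)=0$, and put
\begin{equation}\label{deff}
f_w(\lambda)=\im y(R).
\end{equation}
We prove that
\begin{equation}\label{law}
N(w)=\tfrac12\meas\{\lambda>0:\ |f_w(\lambda)|>1\}+O(1+\|w\|).
\end{equation}
The main term can be of order $\|w\|^2$.

The reason for \eqref{law} is that the eigenvalue equation can be written as
\begin{equation}\label{secular}
F(\lambda):=V_0(\lambda)+V_1(\lambda)\cos\theta+V_2(\lambda)\sin\theta=0,
\qquad \theta=\theta(\lambda)=\tfrac{\pi}{2}(\lambda-1),
\end{equation}
with $V_1^2+V_2^2-V_0^2=1-f_w^2$. If the $V_j$ were constant, each period
of length $4$ would contain two real roots when $|f_w|<1$ and none when
$|f_w|>1$. Our main task is to show that the $V_j$ vary slowly outside a
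small set, and that this set carries few roots.

The standard example is the pair of point interactions
\begin{equation}\label{pair}
w=i\gamma(\delta_R-\delta_{-R}),
\end{equation}
studied numerically by Haag, Cartarius and Wunner [1] as a model of a
trapped condensate with gain and loss. Mityagin [2], building on his work
with Siegl [3], proved that $N=O(\gamma^2\log^2\gamma)$. Baker and
Mityagin [4] proved that $N\to\infty$ as $\gamma\to\infty$. As far as we
know, the order of growth has remained open.

For general odd imaginary $w$ of large norm $\nu$, Proposition 4.1 of [2]
bounds $N$ by constant multiples of
\begin{equation}\label{old}
(\nu\log\nu)^{\frac{6p}{2p-1}}\ \ (1\le p<2),\qquad
(\nu\log^2\nu)^4\ \ (p=2),\qquad
(\nu\log\nu)^{2p}\ \ (p>2)
\end{equation}
when $w\in L^p$, and of $(\nu\log\nu)^6$ when $w$ is a summable series of
point masses.

The condition $|f_w|>1$ has a counterpart in optics. If the term $x^2$ is
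dropped, it reads $|r_L-r_R|>2|t|$ in terms of the reflection and
transmission amplitudes of $w$. This is the criterion of Chong, Ge and
Stone [5] for broken symmetry of the scattering matrix. Ambichl et al.\
[6] related that criterion to eigenvalue problems on an interval with
Robin conditions. Formula \eqref{law} turns a relation of this kind into
an eigenvalue count.

\medskip
Throughout, $w$ is the sum of a finite complex Borel measure and a bounded
function. This includes $L^p(\R)$ for $1\le p<\infty$. PT-symmetry means
that $w(-B)=\overline{w(B)}$ for bounded Borel sets $B$. Since
\begin{equation}\label{sob}
\|y\|_\infty^2\le\|y\|_2\|y'\|_2,
\end{equation}
the quadratic form of $H_w$ is closed and sectorial on the form domain of
$H_0$, and $H_w$ has compact resolvent. The map
$y(x)\mapsto\overline{y(-x)}$ commutes with $H_w$, so the spectrum is
symmetric about the real axis. Eigenvalues are counted with algebraic
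multiplicity.

Three examples show the range of behavior. The computations here are
informal; each is justified in Section~3.

\head{a.} For \eqref{pair} and $\lambda=k^2$ one has
$|f_w|\approx(\gamma/k)|\sin 2kR|$. Near a given $k<\gamma$, this exceeds
$1$ on a fraction $\frac2\pi\arccos(k/\gamma)$ of the axis. Hence
\[
N\approx\frac2\pi\int_0^\gamma k\arccos\frac k\gamma\,dk=\frac{\gamma^2}{4},
\]
whatever the value of $R$.

\head{b.} For the step
\begin{equation}\label{step}
S_{\gamma,R}(x)=i\gamma\,\sgn(x)\,{\bf 1}_{\{|x|<R\}}
\end{equation}
with $R$ fixed and $\sqrt\gamma\ll k\ll\gamma$, one has
$|f_w|\approx(\gamma/4k^2)\exp(2R\im\sqrt{k^2+i\gamma})$, and the exponent
is close to $R\gamma/k$. So $|f_w|>1$ up to $k\approx R\gamma/\log\gamma$,
and $N\approx\frac12(R\gamma/\log\gamma)^2$.

\head{c.} If the step extends beyond the turning points
$\pm\sqrt\lambda$, the eigenvalue equation is close to
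$\sin\theta=\gamma e^{\pi\gamma/2}/(4\lambda)$. A long step therefore
creates exponentially many non-real eigenvalues in terms of its height.
This example decides the exponent in the $L^p$ bounds.

\section{Main results}
We start with bounds that hold for arbitrary support.

\begin{proposition}\label{P1}
i) There is an absolute constant $C$ with the following property. Let
$w=\mu+v$ be PT-symmetric, where $\mu$ is a finite measure and
$\|v\|_\infty\le\frac12$. Then
\begin{equation}\label{bound}
N(w)\le C\|\mu\|^2 .
\end{equation}
In particular $N(w)\le C\,4^{p-1}\|w\|_p^{2p}$ for PT-symmetric
$w\in L^p(\R)$, $1\le p<\infty$.

ii) Let $\Lambda=\gamma e^{\pi\gamma/2}$ and $w=S_{\gamma,2\sqrt\Lambda}$.
For all large $\gamma$ we have $N(w)\ge\Lambda/40$. Consequently, for each
$1\le p<\infty$ and all large $\gamma$,
\[
N(w)\ge c_p\left(\frac{\|w\|_p}{\log\|w\|_p}\right)^{2p},\qquad c_p>0 .
\]
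\end{proposition}

\begin{remark}
Part i) lowers the exponent in \eqref{old} when $p<2$, from $6$ to $2$ in
the case of $L^1$ or of point masses. It removes the logarithms for all
$p$. By ii), no exponent below $2p$ is possible. We do not determine
whether a logarithmic factor can be gained for $p>1$. For measures none
can, by Proposition~\ref{P3}\,i).
\end{remark}

The next statement is the central one.

\begin{proposition}\label{P2}
For every $R>0$ there is a constant $C_R$ such that every PT-symmetric
finite measure $w$ supported in $[-R,R]$ satisfies
\[
\Big|N(w)-\tfrac12\meas\{\lambda>0:\ |f_w(\lambda)|>1\}\Big|
\le C_R\,(1+\|w\|).
\]
\end{proposition}

\begin{remark}
No regularity or nondegeneracy of $w$ is assumed. Since $C_R$ depends only
on $R$, the shape of $w$ may change with its size.
\end{remark}

Evaluating the main term gives the strong-coupling asymptotics.

\begin{proposition}\label{P3}
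Fix $R>0$.

i) For $s\in\C$,
\[
N(s\delta_R+\bar s\delta_{-R})=\tfrac14(\im s)^2+O(1+|s|).
\]
In particular, \eqref{pair} gives $N=\gamma^2/4+O(\gamma)$ as
$\gamma\to\infty$.

ii) As $\gamma\to\infty$,
$\ N(S_{\gamma,R})=\big(\tfrac12R^2+o(1)\big)\gamma^2/\log^2\gamma$.

iii) For every PT-symmetric finite measure $w$ supported in $[-R,R]$, the
limit
\[
\mathfrak n(w)=\lim_{\gamma\to+\infty}\gamma^{-2}N(\gamma w)
\]
exists and is given by \eqref{limit} below. It is zero if $w$ has no
atoms. It is positive if $w$ is purely atomic and not real.
\end{proposition}

Examples a) and b) are parts i) and ii) of Proposition~\ref{P3}, and
example c) is Proposition~\ref{P1}\,ii). Section~3 proves
Proposition~\ref{P1} and deduces Proposition~\ref{P3} from
Proposition~\ref{P2}. Section~4 proves Proposition~\ref{P2}, using from
Section~3 only \eqref{weyl} and the lemmas.

\section{Proof of the results}
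We first prove a bound of WKB type for the unperturbed Green function
(Lemma~\ref{LG}). It shows that all but $O(\|\mu\|^2)$ of the lines
$\re z=2n$ stay free of spectrum while the perturbation is switched on
(Lemma~\ref{LS}). An eigenvalue that is alone between two such lines must
be real.

\head{3.1.} The solution of $-u''+x^2u=zu$ that decays at $+\infty$ is the
parabolic cylinder function $D_{(z-1)/2}(\sqrt2\,x)$. Its logarithmic
derivative at $0$ is
$m(z)=-2\Gamma(\frac{3-z}4)/\Gamma(\frac{1-z}4)$; see [7]. The reflection
formula gives
\begin{equation}\label{weyl}
m(z)=\kappa(z)\tan\frac{\theta(z)}2,\qquad
\kappa(z)=\frac{2\,\Gamma(\frac{3+z}4)}{\Gamma(\frac{1+z}4)} .
\end{equation}
The function $\kappa$ is analytic and zero-free for $\re z>0$. By
Stirling's formula $\kappa(z)=\sqrt z\,(1+O(1/|z|))$ for $\re z\ge1$, so
$|\kappa(z)|$ is comparable to $|z|^{1/2}$ there.

Let $G(x,y;z)$ be the kernel of $(H_0-z)^{-1}$, and put
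\[
\rho_\lambda(x)=(1+|\lambda-x^2|)^{-1/2}.
\]
Estimates closely related to the next lemma appear in [8]. We include a
proof. In 3.1--3.3 the constants $C$ are absolute.

\begin{lemma}\label{LG}
If $z$ is at distance at least $1$ from $\{1,3,5,\dots\}$ and
$\lambda=\re z$, then
\[
|G(x,y;z)|^2\le C\rho_\lambda(x)\rho_\lambda(y),\qquad
\|G(x,\cdot\,;z)\|_2^2\le C\rho_\lambda(x).
\]
\end{lemma}

\begin{proof}
\step1 Let $\lambda=k^2$, $k\ge1$, and let $u$ be a real solution decaying
at $+\infty$, normalized by $ku(0)^2+u'(0)^2/k=1$. We show that
\begin{equation}\label{ub}
u(x)^2\le C\rho_\lambda(x)\quad(x\ge-k),\qquad u(\pm k)^2\le Ck^{-1/3}.
\end{equation}
On $|x|\le k-k^{-1/3}$ we use the Liouville--Green substitution [7]:
$\xi=(\lambda-x^2)^{1/2}$, $Z=\xi^{1/2}u$, $dt=\xi\,dx$. It gives
$Z_{tt}+(1+r)Z=0$ with $r=\xi^{-3/2}(\xi^{-1/2})''$, and
\[
\int|r|\,dt\le\frac{5\lambda}4\int_{|x|\le k-k^{-1/3}}
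(\lambda-x^2)^{-5/2}dx\le C .
\]
So $Z^2+Z_t^2$ changes by a bounded factor. As $|\xi'|\le\xi^2$ on this
interval, we obtain $\xi u^2+u'^2/\xi\le C$. The rest of $[-k,k]$ consists
of two intervals of length $k^{-1/3}$, on which $\lambda-x^2\le2k^{2/3}$.
There Gronwall's inequality gives $k^{1/3}u^2+k^{-1/3}u'^2\le C$. This
proves \eqref{ub} on $[-k,k]$.

For $x\ge k$ the function $Q=x^2-\lambda$ is nonnegative and increasing.
So every $\varphi$ of finite energy satisfies
\begin{equation}\label{trace}
Q(x)^{1/2}|\varphi(x)|^2\le2\int_x^\infty Q^{1/2}|\varphi\varphi'|
\le\int_x^\infty\big(|\varphi'|^2+Q|\varphi|^2\big).
\end{equation}
The function $u/u(k)$ is positive and decreasing on $[k,\infty)$. It
minimizes $\int_k^\infty(|\varphi'|^2+Q|\varphi|^2)$ subject to
$\varphi(k)=1$. The trial function $(1-k^{1/3}(x-k))_+$ shows that the
minimum is at most $4k^{1/3}$. Therefore
\begin{equation}\label{tail}
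\frac{u(x)^2}{u(k)^2}\le\min\{1,\,4k^{1/3}Q(x)^{-1/2}\}
\le Ck^{1/3}\rho_\lambda(x),\qquad x\ge k,
\end{equation}
and \eqref{ub} follows.

\step2 We prove the first bound of the lemma when $z=\lambda$ is an even
integer. Suppose $\lambda\ge2$. By \eqref{weyl},
$u'(0)/u(0)=\pm\kappa(\lambda)$, so $|u(0)u'(0)|$ is bounded below. For
$x\le y$,
\[
G(x,y;\lambda)=-\frac{u(-x)u(y)}{2u(0)u'(0)} .
\]
Thus \eqref{ub} gives the bound unless $x,y>k$ or $x,y<-k$. By symmetry it
suffices to treat $x,y>k$. Then
\[
G(x,y;\lambda)=G(k,k;\lambda)\frac{u(x)u(y)}{u(k)^2}+G_D(x,y),
\]
where $G_D$ is the Dirichlet Green function of $[k,\infty)$. The first
term is controlled by \eqref{tail} and $|G(k,k;\lambda)|\le Ck^{-1/3}$.

The kernel $G_D$ is positive definite, so
$G_D(x,y)^2\le G_D(x,x)G_D(y,y)$. Also, $G_D(x,x)$ is the maximum of
$|\varphi(x)|^2$ over $\varphi$ of unit energy with $\varphi(k)=0$. It is
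at most $Q(x)^{-1/2}$ by \eqref{trace}, and at most $x-k\le Q(x)$ by
Cauchy--Schwarz. Hence $G_D(x,x)\le C\rho_\lambda(x)$.

If $\lambda\le0$, then $G$ itself is positive definite. In the same way,
\eqref{sob} and \eqref{trace} give $G(x,x;\lambda)\le\min\{1,Q(x)^{-1/2}\}$.

\step3 The normalized Hermite functions $e_j$ satisfy
$ke_j(0)^2+e_j'(0)^2/k\le C$ with $k^2=2j+1$, by Wallis' formula. So
$e_j^2\le C\rho_{2j+1}$ by Step~1 and parity. Since
$\rho_{\lambda'}\le(1+|\lambda-\lambda'|)^{1/2}\rho_\lambda$,
\[
\|G(x,\cdot\,;z)\|_2^2=\sum_j\frac{e_j(x)^2}{|2j+1-z|^2}
\le C\rho_\lambda(x)\sum_j(1+|2j+1-\lambda|)^{-3/2}\le C\rho_\lambda(x).
\]
This is the second bound. Now use the resolvent identity
\[
G(x,y;z)-G(x,y;2n)=(z-2n)\int G(x,t;z)G(t,y;2n)\,dt .
\]
With $2n$ nearest to $\lambda$, it gives the first bound for
$|\im z|\le1$. With $n=0$, it gives $|G|\le C(1+|z|)$ for $\im z\ge1$.

For fixed $x,y$, the function $G(x,y;z)(z-x^2)^{1/4}(z-y^2)^{1/4}$ is thus
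analytic and of polynomial growth in $\im z\ge1$, and bounded by $C$ on
the boundary. By the Phragm\'en--Lindel\"of principle it is bounded by $C$
throughout. This gives the first bound for $\im z\ge1$, and by conjugation
for $\im z\le-1$.
\end{proof}

\head{3.2.} Counting eigenvalues inside contours that the spectrum cannot
cross is the method of [2], [3]. We apply it to every line that is
available, including those among the low eigenvalues.

\begin{lemma}\label{LS}
There is an absolute $\delta>0$ with the following property. Let $w=\mu+v$
with $\|v\|_\infty\le\frac12$, and let $n$ be an integer with
\begin{equation}\label{sep}
\int\rho_{2n}\,d|\mu|\le\delta .
\end{equation}
Then $H_w$ has no eigenvalue on the line $\re z=2n$, and exactly
$\max\{n,0\}$ eigenvalues to the left of it.
\end{lemma}

\begin{proof}
Let $\re z=2n$, $0\le t\le1$ and $\mathcal R=(H_0-z)^{-1}$. Since
$\|\mathcal R\|\le1$,
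\[
(H_0+tv-z)^{-1}=\mathcal R-\mathcal R\,tv(1+\mathcal Rtv)^{-1}\mathcal R,
\qquad\|tv(1+\mathcal Rtv)^{-1}\|\le1 .
\]
By Lemma~\ref{LG}, the kernel $G_t$ of this operator satisfies
$|G_t(x,s)|^2\le C\rho_{2n}(x)\rho_{2n}(s)$. If $H_{tw}y=zy$, then
$y(x)=-t\int G_t(x,s)y(s)\,d\mu(s)$, and so
\[
\int\rho_{2n}^{1/2}|y|\,d|\mu|\le C\delta\int\rho_{2n}^{1/2}|y|\,d|\mu| .
\]
For $C\delta<1$ this forces $y=0$.

The operators $H_{tw}$ form a holomorphic family of type (B), with
numerical ranges in a fixed sector. Their eigenvalues to the left of the
line stay in a bounded set and cannot cross the line. Their total
multiplicity is therefore independent of $t$ [9, Ch.~VII], and at $t=0$ it
is $\max\{n,0\}$.
\end{proof}

\noindent{\it Proof of Proposition \ref{P1} i).}
For any $K$ distinct integers $n$ and any $x$ we have
$\sum_n\rho_{2n}(x)\le C\sqrt K$. If all of them violate \eqref{sep},
integration against $|\mu|$ gives $\delta K\le C\sqrt K\|\mu\|$. So
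\eqref{sep} fails for at most $C\|\mu\|^2$ integers.

Let $n<n'$ be consecutive integers among those satisfying \eqref{sep}. The
strip $2n<\re z<2n'$ contains at most $n'-n$ eigenvalues. If $n'=n+1$,
none is non-real, by the symmetry of the spectrum. Otherwise
$n'-n\le2(n'-n-1)$. Thus $N(w)$ is at most twice the number of integers
violating \eqref{sep}, which proves \eqref{bound}.

For $w\in L^p$ take $\mu=w{\bf 1}_{\{|w|>1/2\}}dx$. Then
$\|\mu\|\le2^{p-1}\|w\|_p^p$. \qed

\head{3.3.} {\it Proof of Proposition \ref{P1} ii).}
Put $R=2\sqrt\Lambda$ and $q=e^{-\pi\gamma/2}=\gamma/\Lambda$. We work in
the rectangle
\[
\Lambda/16\le\re\lambda\le\Lambda/8,\qquad|\im\lambda|\le2,
\]
and all estimates are uniform there as $\gamma\to\infty$.

We first show that the cutoff at $R$ is negligible. Let
$z=\lambda\mp i\gamma$, so that $|m(z)|$ is comparable to $\sqrt\Lambda$
by \eqref{weyl}. Let $u$ and $u_0$ be the unperturbed solutions decaying
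at $+\infty$ with parameters $z$ and $\lambda$, and normalize $u(0)=1$.
For $x\ge0$, Lemma~\ref{LG} gives
$|u(x)|=2|m(z)G(0,x;z)|\le C\sqrt\Lambda$.

For $x\ge\sqrt\Lambda$ we have $(|u|^2)''\ge\Lambda|u|^2$. By the maximum
principle,
\[
|u(x)|^2\le|u(x')|^2e^{-\sqrt\Lambda(x-x')},\qquad x\ge x'\ge\sqrt\Lambda,
\]
and the same holds for $u_0$. In particular neither solution vanishes
there, and $|u(R)|^2\le C\Lambda e^{-\Lambda}$. Integrating
$(u_0'u-u_0u')'=(z-\lambda)u_0u$ over $[R,\infty)$ shows that
\[
\eta:=\frac{u_0'(R)}{u_0(R)}-\frac{u'(R)}{u(R)}
\quad\text{satisfies}\quad|\eta|\le\gamma/\sqrt\Lambda .
\]
The solution on $[0,R]$ that matches a multiple of $u_0$ at $R$ is
$u(x)+tu(-x)$, where
\[
t=-\frac{\eta\,u(R)^2}{2m(z)\,(1-\eta\,G(R,R;z))}=O(\Lambda e^{-\Lambda}).
\]
Its logarithmic derivative at $0$ is $m(z)(1-t)/(1+t)$. Matching the two
half-lines, we find that the eigenvalues in the rectangle are the zeros of
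an analytic function of the form
\[
m(\lambda+i\gamma)+m(\lambda-i\gamma)+o(q\sqrt\Lambda).
\]

By \eqref{weyl}, with $\theta=\theta(\lambda)$,
\[
m(\lambda\pm i\gamma)=\pm i\sqrt\lambda\,
\Big(1\pm\frac{i\gamma}{2\lambda}-2qe^{\pm i\theta}+o(q)\Big).
\]
After division by $4q\sqrt\lambda$, the eigenvalue equation becomes
\[
\cos\frac{\pi(\lambda-2)}2-\frac{\Lambda}{4\lambda}+o(1)=0 .
\]
For each integer $j$ with $\Lambda/16+1\le4j+2\le\Lambda/8-1$, define
$\tau_j>0$ by
\[
\cosh\frac{\pi\tau_j}2=\frac{\Lambda}{4(4j+2)}\in[2,4].
\]
Then $0.8<\tau_j<1.4$. By Rouch\'e's theorem, each disc of radius
$\frac12$ centered at $4j+2\pm i\tau_j$ contains an eigenvalue. Hence
$N\ge\Lambda/32-4$. The last assertion follows from
$\|w\|_p^{2p}=16\gamma^{2p}\Lambda$ and $\gamma\le\log\Lambda$. \qed

\head{3.4.} From now on $w$ is a PT-symmetric measure supported in
$[-R,R]$, and constants may depend on $R$.

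Let $y_1,y_2$ be the even and odd solutions of the unperturbed equation,
with $y_1(0)=y_2'(0)=1$. A solution of the perturbed equation is a
combination of $y_1,y_2$ for $x<-R$, and another combination for $x>R$.
Let $M(\lambda)$ be the matrix taking the first pair of coefficients to
the second. It is entire, and $\det M=1$. Variation of constants gives
\begin{equation}\label{dyson}
M=I+\sum_{n\ge1}\int_{x_1<\dots<x_n}A(x_n)\cdots A(x_1)\,dw^{\otimes n},
\qquad A=\begin{pmatrix}-y_1y_2&-y_2^2\\ y_1^2&y_1y_2\end{pmatrix}.
\end{equation}
For $\lambda=k^2$, $k\ge1$ and $|x|\le R$ we have
\begin{equation}\label{trig}
y_1=\cos kx+O(1/k),\qquad ky_2=\sin kx+O(1/k).
\end{equation}
With $D=\operatorname{diag}(1,1/k)$ it follows that
\begin{equation}\label{Azero}
DA(x)D^{-1}=\frac{A_0(kx)+O(1/k)}{k},\qquad
A_0(t)=\begin{pmatrix}-\cos t\sin t&-\sin^2t\\ \cos^2t&\cos t\sin t\end{pmatrix}.
\end{equation}
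Note that $\|A_0(t)\|=1$.

\begin{lemma}\label{LM}
i) For $z\in\C$, $\ \log\|M(z)\|\le C(1+\|w\|+|z|^{1/2})$.

ii) For real $\lambda$, the entries $M_{12},M_{21}$ are real,
$M_{22}=\overline{M_{11}}$, and $f_w=\im M_{11}$.

iii) For $k\ge1$, $\ |M_{11}(k^2)-1|\le e^{C\|w\|/k}-1$.
\end{lemma}

\begin{proof}
Let $Y(x)$ be the Wronskian matrix of $y_1,y_2$. Let $T$ be the matrix
taking $(y,y')(-R-0)$ to $(y,y')(R+0)$ for the perturbed equation. Then
$T=Y(R)MY(-R)^{-1}$. Gronwall's inequality in the norm
$(1+|z|^{1/2})|y|+|y'|$ bounds $T$ and $Y(\pm R)^{\pm1}$, and gives i).

Let $J=\operatorname{diag}(1,-1)$. For real $\lambda$, the map
$y(x)\mapsto\overline{y(-x)}$ preserves solutions, so
$\overline M=JM^{-1}J$. This gives the relations between the entries.
Since $Y(-R)=JY(R)J$, the matrices $TJ$ and $MJ$ are similar, and
$\overline T=JT^{-1}J$. Therefore
\[
2if_w=T_{11}-T_{22}=M_{11}-M_{22}=2i\im M_{11}.
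\]

Part iii) follows from \eqref{dyson} and \eqref{Azero}, because
conjugation by $D$ does not change diagonal entries.
\end{proof}

\head{3.5.} {\it Proof of Proposition \ref{P3}.}
By Proposition~\ref{P2}, we have to evaluate
\begin{equation}\label{kint}
\tfrac12\meas\{\lambda>0:|f_w(\lambda)|>1\}
=\int_0^\infty{\bf 1}_{\{|f_w(k^2)|>1\}}\,k\,dk .
\end{equation}

\smallskip\noindent i) Put $\gamma=|\im s|$. Here
$M=(I+sA(R))(I+\bar sA(-R))$, so $f_w=-2(\im s)\,y_1(R)y_2(R)$. By
\eqref{trig},
\[
|f_w(k^2)|=\frac\gamma k\,\big|\sin2kR+O(1/k)\big| .
\]
Only $k\le\gamma+C$ contributes to \eqref{kint}, and we may assume
$\gamma\ge2$.

Let $\alpha(\tau)$ be the proportion of a period on which $|\sin|>\tau$.
It is nonincreasing, and equals $\frac2\pi\arccos\tau$ on $[0,1]$. Split
the $k$-axis into periods of length $\pi/(2R)$. On each of them $k/\gamma$
varies by $O(1/\gamma)=O(1/k)$, and the weight $k$ varies by $O(1)$. So,
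up to $O(\gamma)$, the integral \eqref{kint} lies between the two numbers
\[
\int_1^{\gamma+C}k\,\alpha\Big(\frac k\gamma\pm\frac Ck\Big)\,dk .
\]
For $k\le\gamma/2$, the shift $\pm C/k$ changes the integrand by $O(1)$.
For $k\ge\gamma/2$, the argument of $\alpha$ lies between
$(k-2C)/\gamma$ and $(k+2C)/\gamma$. By monotonicity, the shift changes
this part of the integral by $O(\gamma)$. Both numbers therefore equal
\[
\int_0^\gamma k\,\alpha(k/\gamma)\,dk+O(\gamma)=\gamma^2/4+O(\gamma).
\]

\smallskip\noindent ii) The range $k<\sqrt\gamma$ contributes $O(\gamma)$.
For $k\ge\sqrt\gamma$ put $\zeta=\sqrt{k^2+i\gamma}$ and
$\eta=\im\zeta>0$. Without the term $x^2$, the solution in \eqref{deff}
has
\[
y(R)=|\cos\zeta R|^2-(\zeta/\bar\zeta)\,|\sin\zeta R|^2 .
\]
Restoring $x^2$ by variation of constants, in the norm $|\zeta||y|+|y'|$,
we get
\[
f_w(k^2)=-\frac{\gamma}{|\zeta|^2}|\sin\zeta R|^2
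+O\Big(\frac{e^{2R\eta}}{|\zeta|}\Big),\qquad k\le|\zeta|\le2k .
\]
Fix $0<\sigma<1$ and let $k_*=R\gamma/\log\gamma$.

If $k\ge(1+\sigma)k_*$, then $\eta\le\gamma/(2k)$ gives
$e^{2R\eta}\le\gamma^{1/(1+\sigma)}$. So $f_w\to0$ uniformly in this range.

Suppose $k\le(1-\sigma)k_*$. The quantity $\eta$ decreases with $k$, and
$\eta\sim\gamma/(2k)$ at the right end of this range. Hence
$e^{2R\eta}\ge\gamma^{1+\sigma/2}$ for large $\gamma$. Since
$|\sin\zeta R|\ge\sinh R\eta$ and $|\zeta|=o(\gamma)$, the first term
dominates, and $|f_w|\to\infty$ uniformly. Thus \eqref{kint} equals
$(\frac12+o(1))k_*^2$.

\smallskip\noindent iii) Let
\[
I_n(k)=\int_{x_1<\dots<x_n}\big[A_0(kx_n)\cdots A_0(kx_1)\big]_{11}\,
dw^{\otimes n}.
\]
By \eqref{dyson} and \eqref{Azero}, uniformly for bounded $g=\gamma/k$,
\[
f_{\gamma w}(k^2)=\sum_{n\ge1}g^n\im I_n(k)+O(1/k).
\]
Write $A_0(t)=B_0+B_1e^{2it}+B_{-1}e^{-2it}$, where $B_0$ is real.
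Expanding the product shows that $I_n$ is the Fourier transform of a
measure of total variation at most $(C\|w\|)^n/n!$. Let $I_n^*$ be the
transform of its atomic part. By Wiener's theorem [10, Ch.~VI],
$I_n-I_n^*$ has mean square zero.

The function $I_n^*$ is almost periodic. It extends continuously to the
Bohr compactification $\Omega$ of $\R$, whose Haar probability measure we
call $\mathbb P$. Define
\[
\Phi(\omega,g)=\sum_{n\ge1}g^n\im I_n^*(\omega).
\]
This function is continuous on $\Omega\times\C$ and entire in $g$, and it
vanishes at $g=0$.

Substitute $k=\gamma s$, with $s$ in a compact interval
$S\subset(0,\infty)$. Then:
\begin{itemize}
\item $f_{\gamma w}(\gamma^2s^2)-\Phi(\gamma s,1/s)\to0$ in measure on
$S$, by the preceding estimates.
\item The points $(\gamma s,s)$ become equidistributed in
$\Omega\times S$. This follows by testing against characters of $\Omega$
and using the Riemann--Lebesgue lemma.
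\item The set where $|\Phi(\omega,1/s)|=1$ is null, because for each
$\omega$ its section is finite.
\end{itemize}
Large $s$ does not contribute, by Lemma~\ref{LM}\,iii) and the
corresponding bound for $\Phi$. The range $s<s_0$ contributes at most
$\gamma^2s_0^2/2$ to \eqref{kint}. We conclude that
\begin{equation}\label{limit}
\mathfrak n(w)=\int_0^\infty
\mathbb P\{\omega:\ |\Phi(\omega,1/s)|>1\}\,s\,ds .
\end{equation}

Suppose $w$ has no atoms. Then $|w|^{\otimes n}$ gives no mass to any
hyperplane, so only the term with $B_0$ in every factor contributes to
$I_n^*$. That term is $(B_0^n)_{11}\,w(\R)^n/n!$, which is real. Hence
$\Phi=0$ and $\mathfrak n(w)=0$.

Suppose $w=\sum w_j\delta_{x_j}$ is not real. Then $I_n^*=I_n$, and we can
choose a real $k$ with
\[
\partial_g\Phi(k,0)=-\sum_{x_j>0}\im w_j\,\sin2kx_j\ne0 .
\]
Moreover $|\Phi(k,g)|\le\prod_j(1+|g||w_j|)=e^{o(|g|)}$. A nonconstant
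entire function of exponential type zero is unbounded on the real axis
[11]. So $|\Phi(k,g)|>1$ for some real $g$. Since $A_0(-t)=-JA_0(t)J$, we
have $\Phi(-k,-g)=\Phi(k,g)$, and we may take $g>0$. The set
$\{|\Phi|>1\}$ is then open and nonempty in $\Omega\times(0,\infty)$, so
$\mathfrak n(w)>0$. \qed

\section{Proof of Proposition 2.2}
Put $\nu=1+\|w\|$. We find $N(w)$ by subtracting the number of real
eigenvalues from the total number below a high level. The real axis is
divided at a point $L$ of order $\nu$ and at a point $\Lambda$ of order
$\nu^2$. The two outer regions need only short arguments. In the
intermediate one we study \eqref{secular} as an equation with slowly
varying coefficients.

\head{A. The high-energy region.}
On $[-R,R]$ we have $\rho_{2n}\le n^{-1/2}$ once $n\ge R^2$. By this and
Lemma~\ref{LM}\,iii), there is an even integer $\Lambda\le C\nu^2$ such
that \eqref{sep} holds with $\mu=w$ for all $2n\ge\Lambda$, and
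\begin{equation}\label{high}
|M_{11}(\lambda)-1|\le\tfrac12\qquad(\lambda\ge\Lambda).
\end{equation}
By Lemma~\ref{LS} and symmetry, the eigenvalues with $\re z\ge\Lambda$ are
real, and there are exactly $\Lambda/2$ others. Thus
\begin{equation}\label{total}
N(w)=\Lambda/2-\#\{\text{real eigenvalues below }\Lambda\}.
\end{equation}
Also $|f_w|\le\frac12$ on $[\Lambda,\infty)$.

\head{B. The low-energy region.}
Here we compare the real parts of the eigenvalues with the real part of
the form, in the spirit of [12].

\begin{lemma}\label{LL}
For $L\ge0$, at most $L+\|w\|$ eigenvalues satisfy $\re z\le L$.
\end{lemma}

\begin{proof}
Let $n$ be their number, and assume $n>\|w\|$. Let $u_1,\dots,u_n$ be an
orthonormal basis of the sum of their root spaces. Put
\[
E=\sum_j\big(\|u_j'\|_2^2+\|xu_j\|_2^2\big).
\]
By the min-max principle, $E\ge1+3+\dots+(2n-1)=n^2$.

The sum $\sum_j|u_j(x)|^2$ is the maximum of $|u(x)|^2$ over unit vectors
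$u$ in the span. By \eqref{sob} it is at most $\sqrt E$. Taking the real
part of the trace of $H_w$ on the span, we get
\[
nL\ge E-\|w\|\sqrt E\ge n^2-n\|w\| . \qedhere
\]
\end{proof}

\head{C. The intermediate region.}

\head{C1.} We derive \eqref{secular}. For $\re\lambda>0$ let $U_\pm$ be
the solutions of the perturbed equation that equal
\[
y_1\cos\frac\theta2\pm\kappa\,y_2\sin\frac\theta2\qquad\text{for }\pm x>R .
\]
They are nontrivial and analytic in $\lambda$. By \eqref{weyl} they decay
at $\pm\infty$, with Gaussian bounds that are locally uniform in
$\lambda$. Introduce the entire functions
\[
a=-M_{21},\qquad b=\tfrac12(M_{11}+M_{22}),\qquad c=-M_{12},\qquad
\Delta=b^2-ac .
\]
By Lemma~\ref{LM}\,ii) they are real on the real axis. Since $\det M=1$,
we have $\Delta=1-f_w^2$ there. The Wronskian of $U_-$ and $U_+$ is
\[
a\cos^2\frac\theta2+b\kappa\sin\theta+c\kappa^2\sin^2\frac\theta2=\kappa F,
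\]
where $F$ is given by \eqref{secular} with
\begin{equation}\label{V}
V_0=\frac12\Big(\frac a\kappa+c\kappa\Big),\qquad
V_1=\frac12\Big(\frac a\kappa-c\kappa\Big),\qquad V_2=b .
\end{equation}
Note that $V_1^2+V_2^2-V_0^2=\Delta$.

The eigenvalues in $\re\lambda>0$ are exactly the zeros of $F$. We also
need that the algebraic multiplicity $n$ of an eigenvalue $\lambda$ is at
most the order of the zero. The eigenspace is one-dimensional, so there is
a Jordan chain $v_0,\dots,v_{n-1}$. The Taylor coefficients of
$U_\pm(\cdot,z)$ at $z=\lambda$ satisfy the same chain of differential
equations, and they are square integrable near $\pm\infty$. Any solution
of the homogeneous equation with that integrability is a multiple of
$U_\pm(\cdot,\lambda)$. Induction on $j$ therefore gives polynomials
$\beta_\pm$ with $\beta_\pm(\lambda)\ne0$ and
\[
\sum_{j<n}v_j\,(z-\lambda)^j\equiv\beta_\pm(z)\,U_\pm(\cdot,z)
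\pmod{(z-\lambda)^n}.
\]
Hence the Wronskian vanishes to order at least $n$.

\head{C2.} We now show that the coefficients vary slowly at most points.
Given $\e>0$, call a real point $x$ \emph{slow} for an entire function $h$
if
\begin{equation}\label{slow}
|h(z)|\le|h(x)|\,e^{\e|z-x|}\qquad\text{for all }z\in\C .
\end{equation}

\begin{lemma}\label{LV}
Let $K,\nu\ge1$ and $0<\Lambda\le K\nu^2$. Let $h$ be entire, with
\[
\log|h(z)|\le K(\nu+|z|^{1/2}),\qquad|h(\Lambda)|\ge\tfrac12 .
\]
Then the points of $[0,\Lambda]$ that are not slow for $h$ form a set of
measure at most $C_K\nu/\e$.
\end{lemma}

\begin{proof}
The claim is trivial when $\e\nu$ is bounded, so we assume that $\e\nu$ is
large in terms of $K$. By Jensen's formula centered at $\Lambda$, the
function $h$ has at most $C_K(\nu+\sqrt r)$ zeros in $|z|\le r$. Its order
is less than $1$, so Hadamard's theorem gives, when $h(x)\ne0$,
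\[
\frac{h(z)}{h(x)}=\prod_\zeta\frac{z-\zeta}{x-\zeta},
\]
the product being over the zeros.

For $x\in[0,\Lambda]$, the zeros with $|\zeta|>2K\nu^2$ contribute a
factor of modulus at most
\[
\exp\Big(|z-x|\sum_{|\zeta|>2K\nu^2}\frac2{|\zeta|}\Big)
\le e^{C_K|z-x|/\nu}\le e^{\e|z-x|/2}.
\]
There remain $d\le C_K\nu$ zeros, and we may assume $d\ge1$. Reflect those
in the upper half-plane across the real axis. Let $P$ be the monic
polynomial with the resulting $d$ zeros. For products over the original
$d$ zeros,
\[
\prod|x-\zeta|=|P(x)|,\qquad
\prod|z-\zeta|\le\big|P(\re z+i|z-x|)\big| .
\]
The segment from $x$ to $\re z+i|z-x|$ has length at most $\sqrt2\,|z-x|$.
Apart from its endpoint $x$, it lies in the cone
\[
\Gamma_x=\{z':\ \im z'>0,\ |\re z'-x|\le\im z'\}.
\]
So $x$ is slow provided that $|P'/P|\le\e/4$ on $\Gamma_x$.

It remains to show that this condition fails only on a set of measure
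$O(d/\e)$. This is the classical weak-type estimate for Cauchy transforms,
and we recall its proof by harmonic measure [13, Ch.~III]. The function
$-P'/P$ maps the upper half-plane to itself, and it is asymptotic to
$id/y$ at $iy$ as $y\to\infty$. Let $U(z)$ be the harmonic measure of
$\{t\in\R:|t|>\e/4\}$ at the point $-P'(z)/P(z)$. Then $U$ is bounded,
positive and harmonic, and $U\ge\frac12$ wherever $|P'/P|\ge\e/4$. It is
the Poisson integral of a nonnegative function whose integral is
\[
\pi\lim_{y\to\infty}yU(iy)=8d/\e .
\]
By the Hardy--Littlewood maximal theorem, the set of $x$ with
$\sup_{\Gamma_x}U\ge\frac12$ has measure at most $Cd/\e$.
\end{proof}

We have no lower bound for $a$ or $c$, so we apply the lemma to
\begin{equation}\label{four}
b,\qquad\Delta,\qquad a+ib,\qquad zc+ib .
\end{equation}
These four functions satisfy its hypotheses, with $K$ depending only on
$R$, by Lemma~\ref{LM} and \eqref{high}. From now on, \emph{slow} means
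slow for all four. At a slow point none of them vanishes.

Let $\e\le\frac14$, and let $x\ge4/\e$ be slow. Then
\[
|a(z)|\le(|a(x)|+2|b(x)|)e^{\e|z-x|},\qquad
|zc(z)|\le(x|c(x)|+2|b(x)|)e^{\e|z-x|}.
\]
For $|z-x|\le x/2$, the modulus of $\kappa(z)$ is comparable to $\sqrt x$.
So the vector $V=(V_0,V_1,V_2)$ satisfies, in the Euclidean norm,
\begin{equation}\label{Vslow}
|V(z)|\le C_0|V(x)|\,e^{\e|z-x|},\qquad|z-x|\le x/2,
\end{equation}
where $C_0$ is absolute.

For real $t$ with $|t-x|\le4$, Cauchy's estimate on the circle of radius
$1/\e$ about $t$ gives $|V'(t)|\le C_0e^2\e|V(x)|$. The same estimate holds
for $b$ and $\Delta$, by \eqref{slow}. We now fix $\e$, as an absolute
constant, so small that for all such $t$
\begin{equation}\label{local}
\begin{gathered}
|V(t)-V(x)|\le\tfrac1{10}|V(x)|,\qquad|V'(t)|\le\tfrac1{10}|V(t)|,\\
|\Delta'(t)|\le\tfrac1{10}|\Delta(t)|,\qquad\Delta(t)\ne0,\qquad b(t)\ne0 .
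\end{gathered}
\end{equation}

\head{C3.} Divide $[0,\Lambda]$ into cells $[j,j+1]$. Call a cell
\emph{good} if it contains a slow point, and \emph{bad} otherwise. By
Lemma~\ref{LV}, the number $B$ of bad cells is at most $C\nu$. Put
\[
L=4B+28+\lceil4/\e\rceil=O(\nu).
\]
If $\Lambda\le2L$, both terms in Proposition~\ref{P2} are $O(\nu)$ by
part~A, and there is nothing more to prove.

Assume $\Lambda>2L$. Then $[L,\Lambda]$ contains a good cell. It splits
into at most $2B+1$ maximal runs of good or of bad cells. Every bad run
adjoins a good cell in $[L,\Lambda]$. We count the zeros of $F$ on each
run.

\step1 {\it A good run $I$.} The inequalities \eqref{local} hold along
$I$, so $\Delta$ and $b$ have constant signs there. If $\Delta<0$, then
$V_0^2>V_1^2+V_2^2$, and $F$ has no zero in $I$.

If $\Delta>0$, define smooth real functions $r,\psi,\chi$ on $I$ by
\[
V_1+iV_2=re^{i\psi},\qquad-V_0+i\sqrt\Delta=re^{i\chi},\qquad
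r>0,\quad0<\chi<\pi .
\]
The two moduli agree because $V_1^2+V_2^2=V_0^2+\Delta$. Then
\[
F=r\big(\cos(\theta-\psi)-\cos\chi\big)
=-2r\sin\frac{\theta-\psi+\chi}2\,\sin\frac{\theta-\psi-\chi}2 .
\]
We have $r\ge|V|/\sqrt2$ and $r\ge\sqrt\Delta$, so \eqref{local} gives
\[
|\psi'|\le\frac{\sqrt2}{10},\qquad|\chi'|\le\frac{\sqrt2}{10}+\frac1{20}.
\]
As $\theta'=\pi/2$, both phases $\theta-\psi\pm\chi$ have positive
derivative. The two sine factors never vanish together, because
$0<\chi<\pi$. So all zeros of $F$ in $I$ are simple.

Since $V_2=b$ keeps its sign, $\psi$ stays in an interval of length $\pi$.
So does $\chi$. Each phase therefore increases by $\pi|I|/2+O(1)$ along
$I$, however long $I$ is. Hence $I$ contains $|I|/2+O(1)$ eigenvalues, all
of them simple by C1.

\step2 {\it A bad run $I$ of length $\ell$, $1\le\ell\le B$.} Take a slow
point $x$ in an adjoining good cell. On $[x,x+4]$ the angle $\theta$ runs
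through a full period. So there is a point $t$ in this interval with
\[
|V_0(x)+V_1(x)\cos\theta(t)+V_2(x)\sin\theta(t)|
=|V_0(x)|+\sqrt{V_1(x)^2+V_2(x)^2}\ge|V(x)| .
\]
By \eqref{local}, $|F(t)|\ge\frac12|V(x)|>0$.

The run $I$ lies within distance $\ell+5$ of $t$. By the choice of $L$,
the disc $|z-t|\le2(\ell+5)$ is contained in $|z-x|\le x/2$. On this disc
\eqref{Vslow} gives $|F(z)|\le e^{C\ell}|V(x)|$. By Jensen's formula, $F$
has at most $C\ell$ zeros in $I$, counted with multiplicity. By C1, the
same bound holds for the eigenvalues in $I$.

\step3 {\it Summation.} There are $O(\nu)$ runs, and the bad ones have
total length $O(\nu)$. Steps 1 and 2 show that the number of eigenvalues
in $[L,\Lambda]$ is
\[
\tfrac12\meas\{\lambda\in[L,\Lambda]:\ \Delta(\lambda)>0\}+O(\nu).
\]
By Lemma~\ref{LL}, there are $O(\nu)$ real eigenvalues below $L$. The
zeros of $\Delta$ are isolated, and $L=O(\nu)$. So \eqref{total} gives
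\[
N(w)=\tfrac12\meas\{\lambda\in(0,\Lambda):\ \Delta(\lambda)<0\}+O(\nu).
\]
Finally, $\Delta<0$ means $|f_w|>1$, which does not occur for
$\lambda\ge\Lambda$. This proves Proposition~\ref{P2}. \qed

\section*{References}
\begingroup\small\parindent=0pt\parskip=3pt

[1] D. Haag, H. Cartarius, G. Wunner, {\it A Bose--Einstein condensate
with PT-symmetric double-delta function loss and gain in a harmonic trap:
a test of rigorous estimates}, arXiv:1401.2896.

[2] B. Mityagin, {\it The spectrum of a harmonic oscillator operator
perturbed by point interactions}, arXiv:1407.4153. The numbering cited is
that of the arXiv version.

[3] B. Mityagin, P. Siegl, {\it Root system of singular perturbations of
the harmonic oscillator type operators}, Lett. Math. Phys. 106 (2016),
147--167.

[4] C. Baker, B. Mityagin, {\it Non-real eigenvalues of the harmonic
oscillator perturbed by an odd, two-point $\delta$-potential},
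arXiv:1907.10564.

[5] Y. D. Chong, L. Ge, A. D. Stone, {\it PT-symmetry breaking and
laser-absorber modes in optical scattering systems}, Phys. Rev. Lett. 106
(2011), 093902.

[6] P. Ambichl, K. G. Makris, L. Ge, Y. Chong, A. D. Stone, S. Rotter,
{\it Breaking of PT-symmetry in bounded and unbounded scattering systems},
Phys. Rev. X 3 (2013), 041030.

[7] F. W. J. Olver, {\it Asymptotics and Special Functions}, Academic
Press, 1974.

[8] D. Chelkak, P. Kargaev, E. Korotyaev, {\it Inverse problem for
harmonic oscillator perturbed by potential, characterization}, Comm. Math.
Phys. 249 (2004), 133--196.

[9] T. Kato, {\it Perturbation Theory for Linear Operators}, Springer,
1966.

[10] Y. Katznelson, {\it An Introduction to Harmonic Analysis}, 3rd ed.,
Cambridge University Press, 2004.

[11] B. Ya. Levin, {\it Lectures on Entire Functions}, American
Mathematical Society, 1996.

[12] R. L. Frank, A. Laptev, E. H. Lieb, R. Seiringer, {\it Lieb--Thirring
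inequalities for Schr\"odinger operators with complex-valued potentials},
Lett. Math. Phys. 77 (2006), 309--316.

[13] J. B. Garnett, {\it Bounded Analytic Functions}, Academic Press, 1981.

\endgroup
\end{document}
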